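# Optimal and Myopic Information Acquisition with Redundant Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision-maker repeatedly allocates a fixed number of observations across correlated Gaussian sources. Liang, Mu and Syrgkanis showed that myopic acquisition is optimal from period 1 if this number is large, and is generically optimal after finitely many periods in any case. They assumed that no source is redundant, and conjectured that the second result does not need this assumption. We extend the first result to every set of sources, for generic noise variances. We disprove the conjecture: in an open set of environments, there are decision problems in which the optimal strategy is, with high probability, myopic in *no* period. The conjecture is true, however, if the choice of sources does not depend on signal realizations.

**JEL codes:** C44, D81, D83

## 1 Introduction

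A Bayesian decision-maker (DM) learns about a payoff-relevant state from several correlated sources. He has time for $B$ observations each period, and he acts as he learns. The *myopic* rule spends each period's observations so as to minimize that period's posterior variance. When does he lose nothing by following it?

Liang, Mu and Syrgkanis (2018), henceforth LMS, give two general answers for Gaussian sources. If $B$ is large, the myopic rule is optimal from the start (their Theorem 1). For generic sources and any $B$, it is optimal after a date that does not depend on the decision problem (their Theorem 3). Both results assume *non-redundancy*: every source is needed to identify the state. This excludes any environment with more sources than unknowns. At the end of their Section 3.2, LMS conjecture that their Theorem 3 extends beyond non-redundancy.

We determine what happens to both results when the assumption is dropped. The large-block result survives. It holds for every prior and every set of sources, outside a null set of noise variances (Theorem 1). Some exceptional set is unavoidable.

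The conjecture is false (Theorem 2). With three unknowns and five sources, there is an open set of environments in which an optimizing DM can, with probability close to one, be non-myopic in every period. He then never learns the state. He keeps observing two sources that tell him almost nothing, although one observation of a third would cut his variance by about half.

The mechanism is hedging across deadlines. The best way to prepare for a near deadline and the best way to prepare for a distant one may have just one source in common. A DM who expects to learn which deadline matters will observe that source first, even if it is nearly useless on its own. With redundant sources, this situation can recur forever.

Our last result shows that reacting to signal realizations is essential to the failure. Among history-independent strategies the conjecture is true, with a uniform date and for any number of sources (Theorem 3). This covers quadratic prediction problems with any discounting.

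## 2 Preliminaries

### 2.1 Model

The state vector $\theta\in\mathbb R^K$ has a normal prior with positive definite precision matrix $P$. The payoff-relevant state is $\omega=w'\theta$, where $w\ne0$. There are $N$ sources. An observation of source $i$ is
$$X_i=c_i'\theta+\epsilon_i,\qquad \epsilon_i\sim\mathcal N(0,\sigma_i^2),$$
with errors independent across observations. The matrix $C$ has rows $c_i'$. In each period the DM makes $B$ observations of his choice and then takes an action $a_t$. A *decision problem* specifies action sets and a payoff $U(a_1,a_2,\dots;\omega)$, which he does not observe along the way.

We assume that $w$ lies in the span of the $c_i$. This is without loss for comparing variances, since the part of $\omega$ that is independent of all sources only adds a constant. Non-redundancy, which we do not assume, says that $w$ lies in the span of no proper subset of the $c_i$.

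A *division* $q\in\mathbb Z_+^N$ counts the observations of each source. Write $|q|=\sum_i q_i$, and let $e_i$ denote one observation of source $i$. Put
$$x_i=c_i/\sigma_i,\qquad M(q)=\sum_i q_ix_ix_i',\qquad H(q)=P+M(q).$$
The posterior variance and precision of $\omega$ are
$$f(q)=w'H(q)^{-1}w,\qquad \tau(q)=1/f(q)=\min\{y'H(q)y: w'y=1\}.\tag{1}$$
The marginal value of source $i$ is
$$\Delta_i(q)=f(q)-f(q+e_i)=\frac{(x_i'H(q)^{-1}w)^2}{1+x_i'H(q)^{-1}x_i}.\tag{2}$$

### 2.2 Regular Environments

Consider the linear program
$$\phi=\min\Big\{\sum_i\sigma_i|\beta_i| : \sum_i\beta_ic_i=w\Big\}.\tag{3}$$
Suppose it has a unique solution $\beta$. Its support $S$ is the *best set*, and the vectors $(c_i)_{i\in S}$ are linearly independent. Put $\lambda_i=\sigma_i|\beta_i|/\phi$. After changing the signs of sources and rescaling $\omega$, we have $w=\sum_i\lambda_ix_i$ and $\sum_i\lambda_i=1$. By strict complementarity in linear programming, there is a vector $y^*$ with
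$$x_i'y^*=1\quad(i\in S),\qquad |x_j'y^*|<1\quad(j\notin S).\tag{4}$$

Sources outside $S$ can still help the DM interpret those in $S$. A *bundle* is a division that vanishes on $S$, and the bundle of $q$ is its part outside $S$. The long-run net value of a bundle $r$ is
$$\Phi(r)=\min\{y'H(r)y : x_i'y=1\text{ for all }i\in S\}-|r|.$$
By (4), $\Phi(r)\to-\infty$ as $|r|\to\infty$.

**Definition 1.** The environment is *regular* if (3) has a unique solution and $\Phi$ has a unique maximizer.

Every non-redundant environment is regular, because $S$ then contains all the sources.

## 3 (Non-)Optimality of the Myopic Rule

### 3.1 Myopic Information Acquisition

A strategy may condition on past signal realizations. A *plan* is a sequence of source choices that does not; actions may still respond to what is observed. A period's choice is *myopic* if it minimizes the posterior variance at the end of that period, given the history. A division is *$t$-optimal* if it minimizes $f$ subject to $|q|=t$.

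We use the following case of Lemma 3 of LMS, which extends Greenshtein (1996) and does not rely on non-redundancy.

**Fact 1.** *Suppose that a plan has weakly lower posterior variance than a given strategy at the end of every period, along every history of that strategy. Then, with suitably chosen actions, the plan does at least as well in every decision problem.*

### 3.2 Main Results

**Theorem 1 (Immediate Optimality with Arbitrary Sources).** *In every regular environment there is a $B^*$ such that, for all $B\ge B^*$, myopic acquisition is optimal from period 1 in every decision problem. For every prior and every $C$, the environment is regular for almost every $(\sigma_1,\dots,\sigma_N)$.*

This contains Theorem 1 of LMS. It also covers the environments with learning traps of Liang and Mu (2020), where myopic acquisition with $B=1$ settles on the wrong sources.

For a fixed block size, the conclusion can be reversed completely.

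**Theorem 2 (Failure of Eventual Myopia).** *Let $K=3$ and $N=5$. Fix any prior, any $w$, any noise variances and any $B$. There is a nonempty open set of matrices $C$ for which the following hold for every $\varepsilon>0$.*

*(a) There is a decision problem in which every optimal strategy, with probability at least $1-\varepsilon$, is myopic in no period and keeps the posterior variance bounded away from zero.*

*(b) For every $T$, there is a finite-horizon decision problem with bounded payoffs in which every optimal strategy, with probability at least $1-\varepsilon$, is myopic in none of the first $T$ periods.*

*Optimal strategies exist in these problems.*

Part (b) already refutes the conjecture, which asks for one date that works for all decision problems. Part (a) shows that it does not help to let the date depend on the problem, or even on the realized history.

**Theorem 3 (Generic Eventual Myopia of Plans).** *Fix any $N\ge K$, prior, $w$ and noise variances. For almost every $C$ there is a $T^*$ with the following property. For every $B$ and every plan, there is a plan that is myopic after period $T^*$ and does at least as well in every decision problem.*

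Thus the conjecture holds for every problem in which some plan is optimal. An example is $U=-\sum_t\pi_t(a_t-\omega)^2$, with any summable weights $\pi_t\ge0$. There the best expected loss under a strategy is an average of $\sum_t\pi_tf(q^t)$ over its realized paths of divisions $(q^t)$, and a minimizing path exists by compactness.

## 4 Discussion

### 4.1 Intuition for Theorem 2

Let $\theta_1,\theta_2,\theta_3$ be independent, with prior precisions $100n_0$, $100n_0$ and $1$, where $n_0$ is large. Let $\omega=\theta_1+\theta_2+14\theta_3$. Sources 1, 2 and 3 observe the three coordinates with unit noise. With these sources alone, myopia is optimal from period 1 by Theorem 2 of LMS. Now add two redundant sources,
$$x_4=\tfrac1{11}(-100,-40,140)',\qquad x_5=\tfrac1{441}(-50,-70,560)'.$$

Suppose the current precision matrix is approximately $n\bar H$, where $\bar H=\operatorname{diag}(100,100,0)$ and $n$ is large. For each of three budgets, the best further observations are approximately $n\bar r$, with $\bar r$ as follows.

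| Budget | $\bar r$ | $y$ | $(x_1'y,\dots,x_5'y)$ | $(\bar H+M(\bar r))y$ |
|---|---|---|---|---|
| $21n$ | $(10,0,0,11,0)$ | $(1,\frac12,\frac{131}{140})$ | $(1,\frac12,\frac{131}{140},1,\frac{439}{441})$ | $10w$ |
| $451n$ | $(0,10,0,0,441)$ | $(\frac9{10},1,\frac{139}{140})$ | $(\frac9{10},1,\frac{139}{140},\frac9{11},1)$ | $40w$ |
| $1560n$ | $(10,10,1540,0,0)$ | $(1,1,1)$ | $(1,1,1,0,\frac{440}{441})$ | $110w$ |

The last two columns certify optimality. Marginal values are asymptotically proportional to $(x_i'y)^2$, and in each row these are largest exactly on the support of $\bar r$.

The three supports are $\{1,4\}$, $\{2,5\}$ and $\{1,2,3\}$. If the DM is about to learn whether he faces the first or the third deadline, source 1 is the only choice he cannot regret. If he is torn between the second and the third, the same is true of source 2. But alternating between sources 1 and 2 merely increases $n$, so the same situation arises again.

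The proof makes each deadline matter only when $\omega$ is extremely high or extremely low, with correspondingly large stakes. One more observation almost always rules out both extremes. The next pair of deadlines then takes over.

### 4.2 Intuition for Theorems 1 and 3

Each observation of a best source adds about one unit of precision in the long run. Any other observation lowers an upper bound on all future precision by a fixed amount. So $t$-optimal divisions contain a bounded bundle, and regularity makes this bundle eventually constant. It can then be absorbed into the prior, which gives Theorem 1.

For Theorem 3, we compare a plan with a benchmark that draws only on the best set. An undominated plan must catch up with this benchmark again and again, which bounds its bundle. The hedging strategy of Theorem 2 need not catch up along its typical history, because its rewards come on other histories.

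### 4.3 Can Regularity Be Dropped?

It cannot. Take $K=2$, $P=I$, $w=(1,0)'$ and $x_i=(1,z_i)'$ for $i=1,2,3$. Let the $z_i$ be algebraically independent, with $z_1>0>z_2$. Then
$$\tau(q)=1+|q|-\frac{b(q)^2}{1+\sum_i q_iz_i^2},\qquad b(q)=\sum_iq_iz_i .$$
Distinct divisions of the same size never tie, so the myopic path is unique.

The ratio $(z_3-z_1)/(z_1-z_2)$ is irrational, so its multiples are dense modulo 1. Hence $\min_{|q|=t}|b(q)|\to0$. The denominator above has order $t$ uniformly in $q$, so $b\to0$ along $t$-optimal divisions as well. But a block of size $B$ changes $b$ by one of finitely many nonzero amounts. For every $B$, myopia is therefore suboptimal for quadratic prediction at some date.

## 5 Related Literature

The model and the conjecture are due to LMS. We also use their switch deviations, their expansion of marginal values, and their Borel–Cantelli argument against three-way near-ties. The bound on bundles along undominated plans, the regularity argument and the hedging construction are, to our knowledge, new.

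The closest work on redundant sources is Liang and Mu (2020). They identify the best set through (3), a program that goes back to Elfving (1952), and prove that $t$-optimal divisions equal $\lambda t+O(1)$ when (3) has a unique solution. They show that myopic frequencies converge to $\lambda$ for generic $C$, and they obtain efficient frequencies for large batches and in the patient limit. Those results concern frequencies, whereas Theorems 1 and 3 concern exact choices period by period. Theorem 2 shows that a forward-looking DM can fail to learn in environments where myopic agents learn efficiently.

Liang, Mu and Syrgkanis (2022) solve a continuous-time model with one source per attribute, under conditions on the prior. Sagnol and Pronzato (2023) compute continuous Bayesian $c$-optimal designs along a lasso path, and the certificates in our table are of that kind. Mussmann (2026) uses increments of reciprocal risk, as we do in (7) below, to bound the approximation ratio of greedy design.

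## 6 Conclusion

Generically, redundant sources do not affect the optimality of myopia in large blocks, or its eventual optimality among plans. They can destroy its eventual optimality among all strategies.

Two questions remain open. Theorem 2(a) uses unbounded payoffs, and we do not know whether bounded payoffs restore almost sure eventual myopia at a problem-dependent date. We also do not know whether the conjecture can fail with two unknowns or with $N=K+1$.

## Appendix

### A.1 Preliminary Results

Suppose that (3) has a unique solution, and use the normalization of Section 2.2. Let $y(q)$ be the minimizer in (1). Define $\bar\tau=y^{*\prime}Py^*$ and
$$L(q)=\sum_jq_j\big(1-(x_j'y^*)^2\big),\qquad D(q)=(y(q)-y^*)'H(q)(y(q)-y^*).$$
Since $H(q)y(q)$ is parallel to $w$ and $w'y^*=1$,
$$\tau(q)=\bar\tau+|q|-L(q)-D(q).\tag{5}$$
By (4), $L$ depends only on the bundle, and bounding $L$ leaves finitely many bundles.

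Call $q$ *$A$-balanced* if $\big|q_i-\lambda_i|q|\big|\le A$ for all $i$. For a bundle $r$, let $P_r$ be the precision matrix of $(x_i'\theta)_{i\in S}$ after observing $r$. Then $\Phi(r)=\mathbf 1'P_r\mathbf 1-|r|$. Define the indices
$$\xi_i(m)=\frac{m+\frac12+[P_r\mathbf 1]_i}{\lambda_i},\qquad i\in S.$$

**Lemma 1.** *Fix a bundle $r$. For divisions $q$ with this bundle, write $t=|q|$ and $u_i=q_i/\lambda_i$ for $i\in S$.*

*(a) $\tau(q)\le t+\Phi(r)$.*

*(b) There is an $A_0$ such that $\Delta_j(q)>\Delta_i(q)$ whenever $u_j=\min_ku_k\ge A_0$ and $u_i\ge u_j+A_0$.*

*(c) For each $A$, uniformly over $A$-balanced $q$ as $t\to\infty$,*
$$\tau(q)=t+\Phi(r)+O(1/t),\qquad \Delta_i(q)^{-1/2}=\xi_i(q_i)+O(1/t)\quad(i\in S).$$

*Proof.* Work in $\mathbb R^S$, with $Q=\operatorname{diag}(q_i)_{i\in S}$. Then $\tau(q)=\min\{v'(P_r+Q)v:\lambda'v=1\}$. Taking $v=\mathbf 1$ proves (a). For $v=\mathbf 1+h$ with $\lambda'h=0$, the objective equals
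$$t+\Phi(r)+2h'(P_r\mathbf 1+Q\mathbf 1-t\lambda)+h'(P_r+Q)h.$$
For balanced $q$, the vector multiplying $2h'$ is bounded and $Q$ has order $t$. This gives the first part of (c).

Let $G=(P_r+Q)^{-1}$ and $\gamma=G\lambda$. Then
$$\Delta_i=\frac{\gamma_i^2}{1+G_{ii}},\qquad q_i\gamma_i=\lambda_i-[P_r\gamma]_i.$$
With $u=\min_ku_k$ we have $\|G\|=O(1/u)$, so $\Delta_i^{-1/2}=u_i(1+O(1/u))$. This proves (b).

For balanced $q$, it follows that $\gamma_k=1/t+O(t^{-2})$ for every $k$. Hence $(q_i+[P_r\mathbf 1]_i)\gamma_i=\lambda_i+O(t^{-2})$. Also $G_{ii}=1/q_i+O(t^{-2})$. Substituting gives the rest of (c). ∎

### A.2 Proof of Theorem 1 (Large Blocks)

**Regular environments.** Let $r^*$ maximize $\Phi$. Every other bundle falls short by at least a fixed positive amount. By Lemma 1(a) and (c), every $t$-optimal division $n(t)$ has bundle $r^*$ once $t$ is large.

We have $\tau(q)\le([P_{r^*}]_{ii}+q_i)/\lambda_i^2$ for divisions with this bundle, so $n_i(t)\to\infty$ for each $i\in S$. Optimality gives $\Delta_i(n(t)-e_i)\ge\Delta_j(n(t)-e_i)$ for all $i,j\in S$. By Lemma 1(b), the ratios $n_i(t)/\lambda_i$ differ by a bounded amount. So there are $T$ and $A$ such that, for $t\ge T$, every $n(t)$ is $A$-balanced and has bundle $r^*$.

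If $B\ge\max\{T,\,2A/\min_{i\in S}\lambda_i\}$, then $n(Bk)\le n(B(k+1))$ for every $k$ and every choice of optimal divisions. By induction, the myopic rule attains a $Bk$-optimal division in each period $k$. Fact 1 shows that it is optimal.

**Genericity.** The vertices of the solution set of (3) are representations of $w$ with linearly independent supports. There are finitely many such representations, and distinct ones have distinct supports. So they tie only on finitely many hyperplanes of vectors $\sigma$.

Now fix $S$, the signs, and $(\sigma_i)_{i\in S}$. For $p=(p_j)_{j\notin S}\ge0$, let
$$\psi(p)=\min\Big\{y'Py+\sum_{j\notin S}p_j(c_j'y)^2 : x_i'y=1\text{ for }i\in S\Big\},$$
with unique minimizer $\hat y(p)$. Put $s_j=\sigma_j^{-2}$. Then $\Phi(r)=\psi(rs)-|r|$, where the product is coordinatewise. The function $\psi$ is rational, so two bundles $r\ne\tilde r$ tie either on a null set of $s$ or for all $s\ge0$. It suffices to show that in the second case $r$ is never a maximizer.

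Taking $s=0$ gives $|r|=|\tilde r|$. So $J_+=\{j:r_j>\tilde r_j\}$ and $J_-=\{j:r_j<\tilde r_j\}$ are both nonempty. Let $r^0$ be $r$ with its coordinates in $J_+\cup J_-$ set to zero. Fix a positive $s$, and let $s^+$ be $s$ with its coordinates in $J_-$ set to zero. Then
$$\psi(\tilde rs^+)\le\psi(rs^+)-\sum_{j\in J_+}(r_j-\tilde r_j)s_j\big(c_j'\hat y(rs^+)\big)^2.$$
The tie forces $c_j'\hat y(rs^+)=0$ for $j\in J_+$. The first-order conditions then give $\hat y(rs^+)=\hat y(r^0s)$.

Thus $c_j'\hat y(r^0s)=0$ for $j\in J_+$, and by symmetry also for $j\in J_-$. It follows that $\psi(rs)=\psi(r^0s)$, so $\Phi(r^0)>\Phi(r)$. There are countably many pairs of bundles, and Fubini's theorem completes the proof. ∎

### A.3 Proof of Theorem 2 (Failure of Eventual Myopia)

#### A.3.1 Hedged Plans

Let $F_s(q)=\min\{f(p):p\ge q,\ |p|=Bs\}$ be the least variance attainable in period $s$ from $q$. For a plan, let $q^t$ be its division after period $t$, and let $v_t=f(q^t)$.

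Call the plan *hedged* if, for every $t\ge0$:

- $v_{t+1}<v_t$;
- there are deadlines $s_t^+,s_t^->t$ such that $q^{t+1}$ is the only one-period successor $p$ of $q^t$ satisfying $F_{s_t^\pm}(p)=F_{s_t^\pm}(q^t)$ for both signs.

**Lemma 2.** *Given a hedged plan and $\varepsilon>0$, there is a decision problem in which optimal strategies exist, and each follows the plan forever with probability at least $1-\varepsilon$. For every $T$, the same holds for the first $T$ periods in a finite-horizon problem with bounded payoffs.*

*Proof.* Let $m_t$ be the posterior mean of $\omega$, normalized so that $m_0=0$. Put $\Lambda=\sqrt{v_0/\varepsilon}$. Under any strategy, Doob's inequality gives $\Pr(\sup_t|m_t|\le\Lambda)\ge1-\varepsilon$.

*Parameters.* Let $\ell(v)=\Pr(|\mathcal N(0,v)|>1)$, which is strictly increasing. Put $\ell_t^\pm=\ell(F_{s_t^\pm}(q^t))$. Choose $\nu_t\in(0,1)$ so that every successor $p\ne q^{t+1}$ of $q^t$ has $\ell(F_{s_t^\pm}(p))\ge\ell_t^\pm+\nu_t$ for at least one sign. Define
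$$b_t=\frac4{\min(\ell_t^+,\ell_t^-)},\qquad \delta_t=\frac{\nu_t}{8b_t^2},\qquad \pi_0=1,\qquad \pi_{t+1}=\frac{\delta_t\pi_t}8,\qquad g_t=v_t-v_{t+1}.$$
Then $4\sum_{u>t}\pi_u\le\delta_t\pi_t$. Finally, take $\kappa_t\ge\max(1,t/v_t)$ so large that $\Pr(\mathcal N(0,1)>\kappa_t\sqrt{g_t})\le\delta_t$ and
$$2\pi_t\exp\big(\kappa_t(2\Lambda+1)-\kappa_t^2g_t/2\big)\le2^{-t-1}\delta_u\pi_u\quad\text{for all }t<u\le\max(s_t^+,s_t^-).\tag{6}$$

*The decision problem.* At the end of period $t$ the DM is offered contract $t$. He may decline it and pay $4\pi_t$. Or he may accept it and name a number $\rho=k/\kappa_t$, where $k$ is an integer with $|k|\le\kappa_t\Lambda+1$. In that case he makes predictions $\hat a_t^+$ and $\hat a_t^-$ in periods $s_t^+$ and $s_t^-$, and pays
$$\pi_t\sum_\pm Z_t^\pm\,\mathbf 1\{|\hat a_t^\pm-\omega|>1\},\qquad Z_t^\pm=\exp\big(\pm\kappa_t(\omega-\rho)-\kappa_t^2v_t/2\big).$$
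Contract 0 is imposed on him, with $\rho=0$. His payoff is minus the total payment. This is finite for every $\omega$ and all actions, because $\kappa_tv_t\ge t$ makes $Z_t^\pm\le1$ for large $t$.

Under a posterior $\mathcal N(m,v)$, we have
$$\mathbb E Z_t^\pm=\exp\big(\pm\kappa_t(m-\rho)-\kappa_t^2(v_t-v)/2\big).$$
Weighting this posterior by $Z_t^\pm$ shifts its mean and preserves its variance. So the best prediction incurs expected payment $\pi_t\,\ell(v)\,\mathbb EZ_t^\pm$.

Once the predictions are set optimally, we have a Markov decision problem on the Borel space of histories, with nonnegative costs and finitely many choices at each stage. Such a problem has an optimal strategy (Strauch 1966). Its expected cost is finite, since the DM can decline all offers. Any optimal strategy therefore continues optimally at almost every history.

*One step.* Consider the end of period $t$ at a history that has followed the plan, with $|m_t|\le\Lambda$. Ignore payments whose decisions have already been made. By (6), the remaining expected payments on earlier contracts total at most $\delta_t\pi_t$, whatever the DM does. Declining all later contracts costs at most another $\delta_t\pi_t$.

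Write $z=\kappa_t(m_t-\rho)$, so that $\mathbb EZ_t^\pm=e^{\pm z}$. The DM can choose $|z|\le\frac12$, for a total cost of at most $\pi_t(2\cosh\frac12+2\delta_t)<3\pi_t$. Declining costs at least $4\pi_t$. Accepting with $e^{|z|}>b_t$ also costs at least $4\pi_t$. So he accepts with $e^{|z|}\le b_t$. For $t=0$ this is automatic.

If he now moves to any division other than $q^{t+1}$, his expected cost is at least
$$\pi_t\big(e^z\ell_t^++e^{-z}\ell_t^-+\nu_t/b_t\big).$$

Suppose instead that he moves to $q^{t+1}$, declines all later contracts, and samples optimally for the deadline whose sign matches that of $m_{t+1}-m_t$. Under the measure weighted by $Z_t^\pm$, this increment is $\mathcal N(\pm\kappa_tg_t,g_t)$. So its sign is wrong with probability at most $\delta_t$. His expected cost is at most
$$\pi_t\big(e^z\ell_t^++e^{-z}\ell_t^-+2b_t\delta_t+2\delta_t\big),$$
which is lower by at least $\pi_t\nu_t/(2b_t)$. Hence he moves to $q^{t+1}$. By induction, he follows the plan almost surely on the event $\sup_t|m_t|\le\Lambda$.

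*Bounded version.* Keep only contracts $0,\dots,T-1$, and cap every $Z_t^\pm$ at a large constant. Optimal predictions, and hence optimal strategies, still exist. As the cap grows, the change in expected cost tends to zero, uniformly over continuations and over histories on the plan with $|m_t|\le\Lambda$. The comparisons above have fixed positive margins for $t<T$, so they continue to hold. ∎

#### A.3.2 An Open Set of Environments

Let $x_1,x_2,x_3$ be the coordinate vectors. Write $\bar x_i$, $\bar w$ and $\bar M$ for the data of Section 4.1. We allow $x_4$, $x_5$ and $w$ to be perturbed.

**Lemma 3.** *Fix $B$ and a row of the table, and let $I$ be the support of $\bar r$. There is a $\delta>0$ with the following property. Suppose that $n>1/\delta$, that $H$ is positive definite, and that $(H/n,x_4,x_5,w)$ is within $\delta$ of $(\bar H,\bar x_4,\bar x_5,\bar w)$. Let $k$ be an integer within $B$ of $n|\bar r|$. Then every division $r$ that minimizes $w'(H+M(r))^{-1}w$ subject to $|r|=k$ has $r_i\ge B$ for $i\in I$ and $r_i=0$ otherwise.*

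*Proof.* Suppose not. Take a sequence of counterexamples with $\delta\to0$ and $r/n\to\hat r$. The matrix $\bar H+\bar M(\bar r)$ is nonsingular. By the table, $z=(\bar H+\bar M(\bar r))^{-1}\bar w$ is a positive multiple of $y$.

Comparison with a rounding of $n\bar r$ gives $\limsup n\,w'(H+M(r))^{-1}w\le\bar w'z$. For positive definite $G$ we have $w'G^{-1}w\ge2w'u-u'Gu$ for every $u$. Passing to the limit,
$$2\bar w'u-u'(\bar H+\bar M(\hat r))u\le\bar w'z\quad\text{for all }u.$$

At $u=z$, the left side equals $\bar w'z+\sum_i(\bar r_i-\hat r_i)(\bar x_i'z)^2$. Since $|\hat r|=|\bar r|$, the table shows that this sum is nonnegative, and is zero only if $\hat r$ is supported on $I$. So $\hat r$ is supported on $I$, and $u=z$ maximizes the left side. The first-order condition gives $\sum_{i\in I}(\hat r_i-\bar r_i)\bar x_i=0$. These vectors are linearly independent, so $\hat r=\bar r$.

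Thus $r_i\to\infty$ for $i\in I$. By (2), at $r$ with any one observation removed, $n^2$ times the marginal value of source $i$ tends to $(\bar x_i'z)^2$. Moving an observation from outside $I$ into $I$ would therefore lower the variance. So $r$ eventually vanishes outside $I$, a contradiction. ∎

Now let $P=\operatorname{diag}(100n_0,100n_0,1)+E$, with $n_0$ large. Let the symmetric matrix $E$, and the perturbations of $x_4,x_5,w$, be small. Consider the plan that observes only source 1 in odd periods and only source 2 in even periods.

*The plan is hedged.* With $n=n_0+Bt/200$, we have $\|H(q^t)-n\bar H\|\le B+2$. So Lemma 3 applies at every $t$. For each row, take $k$ to be a multiple of $B$, and use the deadline $s=t+k/B$. A block leaves $F_s$ unchanged exactly when it is part of a minimizer. By the lemma, this happens exactly when it is supported on $I$.

Rows 1 and 3 therefore single out the block of source 1, and rows 2 and 3 single out the block of source 2. Also, $\gamma=H(q^t)^{-1}w$ satisfies $\|\gamma\|\le2\|w\|$ and
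$$(100n_0+q_i^t)\gamma_i=w_i-[E\gamma]_i>0\qquad(i=1,2).$$
By (2), the variance falls strictly in each period.

*The plan is never myopic.* Along the plan, $f(q^t)\ge w_3^2/(1+E_{33})>190$. One observation of source 3 would bring the variance below $100$ at any time, since the unperturbed value would be at most $98+2/(100n_0)$. Lemma 2 now gives both parts of the theorem for these environments.

*Openness.* Fix $n_0$, the unperturbed prior and $\bar w$, and perturb all five sources slightly. Changing coordinates to make the first three sources the coordinate vectors produces an environment of the form just treated. Finally, a linear change of coordinates and a rescaling of $\omega$ carry any prior and any $w$ to this prior and $\bar w$. The noise variances only rescale the rows of $C$. ∎

### A.4 Proof of Theorem 3 (Eventual Myopia of Plans)

Split each block into single observations, so that a plan is an increasing sequence $d(t)$ with $|d(t)|=t$. Call it *undominated* if no plan has weakly lower variance at every $t$ and strictly lower variance at some $t$.

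Every plan is weakly dominated by an undominated one. Indeed, the plans that weakly dominate it form a compact set, on which we can minimize $\sum_t2^{-t}f(d(t))$. By Fact 1, it suffices to study undominated plans.

#### A.4.1 Generic Conditions

The following hold for almost every $C$.

**(G1)** Any $K$ of $w,c_1,\dots,c_N$ are linearly independent, and (3) has a unique solution. In particular, $|S|=K$.

**(G2)** Take any division $q$, any set $I$ of fewer than $K$ sources, and any $j\notin I$. Conditional on the observations $q$ and on $(x_i'\theta)_{i\in I}$, the covariance of $x_j'\theta$ and $\omega$ is nonzero.

**(G3)** For every bundle, every $A$, and all distinct $i,j,k\in S$, only finitely many positive integer triples satisfy
$$|\xi_j(m_j)-\xi_i(m_i)|\le A/m_i,\qquad |\xi_k(m_k)-\xi_i(m_i)|\le A/m_i.$$

The environment depends only on the vectors $c_i/\sigma_i$. So by Fubini's theorem, a property that holds for every $C$ and almost every $\sigma$ also holds for each $\sigma$ and almost every $C$. Together with Section A.2, this gives (G1).

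Each covariance in (G2) is a rational function of $C$. It is nonzero when $c_j=w$ and the other rows are generic, hence almost everywhere. There are countably many such conditions.

For (G3) we follow Lemma 7 of LMS. Fix $C$, $S$, the bundle and the variances outside $S$, and let $(\sigma_i)_{i\in S}$ range over a compact box of positive values. We have $[P_r]_{il}=\sigma_i\sigma_l\hat P_{il}$ for a fixed matrix $\hat P$. So
$$\frac{\xi_i(m)}\phi=\frac{m+\frac12}{\sigma_i|\beta_i|}+\frac{\sum_{l\in S}\hat P_{il}\sigma_l}{|\beta_i|}.$$
For large $m_i$, the two inequalities force $m_j$ and $m_k$ to have the same order as $m_i$. The map from $(\sigma_j,\sigma_k)$ to the two index differences, divided by $\phi$, then expands distances by a factor of order $m_i$.

So each triple satisfies the inequalities on a set of measure $O(m_i^{-4})$. There are $O(m_i^2)$ relevant triples for each $m_i$. The Borel–Cantelli lemma gives (G3).

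#### A.4.2 Bounded Bundles

**Lemma 4.** *The bundles along all undominated plans lie in one finite set.*

*Proof.* Assume $N>K$, since otherwise every bundle is zero. Constants $\alpha_i,A_i>0$ below depend only on the environment.

Let $m$ be the $K$-th largest coordinate of $q$. By (G1), $H(q)\succeq\alpha_1(1+m)I$. Also by (G1), we can take $y$ in (1) orthogonal to the $K-1$ most observed sources, which gives $\tau(q)\le A_1(1+m)$. Hence $\|H(q)^{-1}\|=O(1/\tau(q))$.

The vectors $(x_i)_{i\in S}$ form a basis, and $\sum_i\lambda_ix_i'(y(q)-y^*)=0$. Therefore
$$\max_{i\in S}x_i'y(q)\ge1+\alpha_2\|y(q)-y^*\|.$$
Let the *benchmark* rule always observe a source $i\in S$ attaining this maximum. By (2), each of its steps satisfies
$$\tau(q+e_i)-\tau(q)\ge\frac{\Delta_i(q)}{f(q)^2}\ge\frac{1+\alpha_2\|y(q)-y^*\|}{1+A_2/\tau(q)}.\tag{7}$$

Define $h_0=\tau(0)$ and $h_{t+1}=h_t+h_t/(h_t+A_2)$. Then $h_t/t\to1$. The recursion is increasing in $h_t$, so by (7) the benchmark preserves the inequality $\tau(q)\ge h_{|q|}$.

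Suppose this inequality holds and $t=|q|$ is large. Since $D(q)=O(t\|y(q)-y^*\|^2)$, equations (5) and (7) give
$$D(q+e_i)\le D(q)-\alpha_3\sqrt{D(q)/t}+A_3/t\le\max\{D(q),A_4/t\}.$$
Put $\eta=\frac12\min_{j\notin S}(1-(x_j'y^*)^2)>0$ and $\hat D=\max(D,\eta)$. We have found a date $T_1\ge1$ such that, at divisions with $|q|\ge T_1$ and $\tau(q)\ge h_{|q|}$, the benchmark does not increase $\hat D$. It never changes $L$.

Now let $d$ be undominated, and set $t_0=0$. Given $t_k$, start the benchmark from $d(t_k)$. At some date $t_{k+1}>t_k$, the plan $d$ must be at least as precise as this benchmark, since otherwise $d$ is dominated. By induction, $\tau(d(t_k))\ge h_{t_k}$ for every $k$. Write $L_k,D_k,\hat D_k$ for the values at $d(t_k)$.

Consider the first $k$ with $t_k\ge T_1$. The preceding benchmark has $L+D\le\bar\tau+T_1$ at date $T_1$, by (5). It has $L+D\le\bar\tau+T_1+\eta$ from then on. So $L_k+D_k$ obeys this last bound.

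For this and every later $k$, (5) gives
$$L_{k+1}+D_{k+1}\le L_k+\hat D_k.$$
If $L_{k+1}=L_k$, then $\hat D_{k+1}\le\hat D_k$. Otherwise $L_{k+1}-L_k\ge2\eta$, and
$$\hat D_{k+1}\le D_{k+1}+\eta\le\hat D_k-\tfrac12(L_{k+1}-L_k).$$
In both cases $L_k/2+\hat D_k$ does not increase. Since $L$ is nondecreasing along $d$, it is bounded by a constant that does not depend on $d$. ∎

#### A.4.3 Switch Deviations

**Lemma 5.** *There is an $A$ such that every undominated plan is $A$-balanced at every date.*

*Proof.* Consider divisions whose bundles lie in the finite set of Lemma 4. We claim that, for some $A_5$,
$$u_j=\min_ku_k\ \text{ and }\ u_i\ge u_j+A_5\quad\Longrightarrow\quad\Delta_j(q)>\Delta_i(q).\tag{8}$$
Lemma 1(b) gives this when $u_j$ is large.

When $u_j$ is bounded, $\Delta_j(q)$ is bounded away from zero. Otherwise, take a sequence with $\Delta_j\to0$ along which each count is constant or tends to infinity. At most $K-1$ counts diverge, so the limit contradicts (G2). On the other hand, $\Delta_i(q)\le f(0)/q_i$ by (2) and Cauchy–Schwarz. This proves (8).

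Suppose an undominated plan observes $i$ at a division where the hypothesis of (8) holds. Exchange this observation with the next observation of $j$, or replace it by $j$ if there is none. At each affected date, the division changes from $q+e_i$ to $q+e_j$, where $q$ still satisfies the hypothesis of (8). So the variance falls strictly at those dates, a contradiction.

Hence $u_i\le\min_ku_k+A_5+1/\lambda_i$ at all dates. Together with Lemma 4, this proves the lemma. ∎

#### A.4.4 Monotonicity of Optimal Continuations

**Lemma 6.** *For every $A$ there is a $T^*$ with the following property. Let $q$ be $A$-balanced, with $|q|\ge T^*$. For each $t\ge|q|$, let $p(t)$ minimize $f$ subject to $p\ge q$ and $|p|=t$. Then $p(t)\le p(t+1)$.*

*Proof.* Implied constants depend only on $A$ and the environment. Write $p=p(t)$. Optimality gives
$$\Delta_i(p-e_i)\ge\Delta_j(p-e_i)\quad\text{for all }j,\text{ whenever }p_i>q_i.\tag{9}$$

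Some feasible division is $(A+1)$-balanced and has the same bundle as $q$. By Lemma 1(c) its precision is $t-O(1)$, so (5) bounds the bundle of $p$. For $i\in S$ we have $p_i\le\lambda_it+O(1)$. This is immediate if $p_i=q_i$, and follows from (9) and Lemma 1(b) otherwise. Since $|p|=t$, the division $p$ is $O(1)$-balanced.

Along such divisions, $H/t$ tends to the nonsingular matrix $\sum_i\lambda_ix_ix_i'$, which maps $y^*$ to $w$. So $t^2\Delta_j\to(x_j'y^*)^2$ uniformly. By (4) and (9), $p$ has the same bundle as $q$ when $T^*$ is large.

Now regard each pair $(i,m)$, with $i\in S$ and $m\ge q_i$, as an item with index $\xi_i(m)$. Number the items so that their indices satisfy $\zeta_1\le\zeta_2\le\cdots$. The division $p$ selects the $k=t-|q|$ items with $m<p_i$. By (9) and Lemma 1(c), a selected index exceeds an unselected one by at most $O(1/t)$. When it does so, both equal $t+O(1)$.

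Indices of the same source are at least 1 apart. So by (G3), for large $T^*$, no three indices of size $t+O(1)$ lie within $O(1/t)$ of one another. The selected set is therefore either $\{1,\dots,k\}$ or $\{1,\dots,k-1,k+1\}$. The second case requires $\zeta_{k+1}-\zeta_k=O(1/t)$.

The selections at $t$ and $t+1$ can fail to be nested only if both are of the second kind. That would give $\zeta_{k+2}-\zeta_k=O(1/t)$, which has just been excluded. ∎

#### A.4.5 Completing the Proof

Take $A$ from Lemma 5 and $T^*$ from Lemma 6. Let $d$ be undominated, and put $q=d(T^*)$. The divisions $p(t)$ form a feasible continuation of $q$ that minimizes variance at every date. Since $d$ is undominated, $f(d(t))=f(p(t))$ for all $t\ge T^*$.

So $d(t)$ is the best division of size $t$ attainable from $d(s)$ whenever $T^*\le s\le t$. Every block that starts after observation $T^*$ is therefore myopic, whatever its size. ∎
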